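\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\gl}{\mathsf{GL}}
\newcommand{\glm}{\mathsf{GLM}}
\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\glpm}{\mathsf{GLPM}}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\ca}{\mathsf{CA}}
\newcommand{\wo}{\mathsf{WO}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rst}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\leT}{\leq_{\mathrm T}}

\begin{document}

\title{Transfinite provability logic and the unrestricted $\omega$-rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logic $\glp_{\Lambda+1}$ describes a transfinite sequence of ever stronger provability predicates. A natural reading of its last modality is provability with the unrestricted $\omega$-rule. Over full second-order arithmetic, Solovay and Boolos showed that the logic of this predicate is $\gl$.

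We show that this completeness theorem fails over $\aca$, and we determine the logic that takes its place. Over $\aca$, $\aca^+$ and the further systems of iterated arithmetical comprehension, the joint logic of the transfinite hierarchy and the unrestricted $\omega$-rule is $\glp_{\Lambda+1}$ together with two new schemata. It is decidable, and its fragment with the last modality alone is not finitely axiomatizable. Over every true, recursively axiomatized theory containing weak $\Sigma^1_1$-choice, the logic is exactly $\glp_{\Lambda+1}$.
\end{abstract}

\section{Introduction}

Provability logic asks which propositional laws a theory can verify about a notion of proof. For ordinary proofs in Peano Arithmetic, Solovay \cite{Solovay} showed that these laws form the modal logic $\gl$.

This answer has proved very stable. Japaridze \cite{Japaridze} and Ignatiev \cite{Ignatiev} considered increasing sequences of stronger predicates; each has the logic $\gl$, and together they have the logic $\glp_\omega$. Fern\'andez-Duque and Joosten studied the transfinite systems $\glp_\Lambda$. They built Kripke and topological models for the closed fragments \cite{FJmodels}, and proved completeness when $[\xi]$ allows $\omega$-rules nested to depth $\xi$ \cite{FJomega}.

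Above all these predicates lies provability in {\em $\omega$-logic}, where no bound is placed on the use of the $\omega$-rule. Over full second-order arithmetic its logic is again $\gl$, a result that goes back to Solovay, and Boolos \cite{Boolos} proved that its joint logic with ordinary provability is $\glp_2$. In ordinal analysis, however, reflection for $\omega$-logic is iterated over the much weaker theory $\aca$ \cite{PW,PL}. L\"ob's axiom survives there (compare \cite{SY,Ichikawa}), but the completeness proof does not. It compares the heights of infinite derivations, and $\aca$ cannot compare well-orders. A similar difficulty in comparing proofs has left the provability logic of bounded arithmetic unknown \cite{BV}.

We show that for $\omega$-logic the difficulty reflects new modal laws. If $\Box$ is provability from $\aca$ in $\omega$-logic, then $\aca$ proves every instance of
\begin{equation}\label{first}
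\Diamond(\Diamond\top\wedge\Box p)\wedge\Diamond(\Diamond\top\wedge\Box q)\to\Diamond\big(\Diamond\top\wedge\Box(p\wedge q)\big),
\end{equation}
which is not a theorem of $\gl$. Our main result, Theorem \ref{main}, finds all such laws. We axiomatize an extension $\glpm_{\Lambda+1}$ of $\glp_{\Lambda+1}$ and prove it sound and complete over $\aca$ and over a hierarchy of iterated comprehension theories indexed by the computable ordinals. We also prove that the new laws disappear as soon as the base theory contains weak $\Sigma^1_1$-choice. This second case includes $\Delta^1_1\text{-}\mathsf{CA}_0$, $\Sigma^1_1\text{-}\mathsf{AC}_0$, $\mathsf{ATR}_0$ and $\Pi^1_1\text{-}\mathsf{CA}_0$. We make no claim about theories outside these two families.

Over the weak theories we replace Solovay's construction by a jump inversion theorem. It is a form of Harrington's tree pulldown method \cite{HG,SimpsonH}, with the additional requirement that two paths which start differently should jointly compute the jump being inverted.

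The paper is organized as follows. Section \ref{syntax} defines the logics, Section \ref{interp} gives their interpretation, and Section \ref{motivation} explains where the new axioms come from. Section \ref{jumps} proves these axioms sound, and Section \ref{inversion} contains the inversion theorem. In Section \ref{spines} we identify the appropriate finite frames, and in Section \ref{realizing} we represent them in second-order arithmetic. Section \ref{seccomp} puts these pieces together.

\section{The logics $\glp_{\Lambda+1}$ and $\glpm_{\Lambda+1}$}\label{syntax}

Fix an ordinal $\Lambda\geq1$. The modal language has propositional variables, Boolean connectives and operators $[\xi]$ for $\xi\leq\Lambda$, with duals $\langle\xi\rangle$. We write $\Box$ for $[\Lambda]$ and $\Diamond$ for $\langle\Lambda\rangle$. The rules of $\glp_{\Lambda+1}$ are modus ponens and necessitation, and its axioms are
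\begin{enumerate}
\item the tautologies,
\item $[\xi](A\to B)\to([\xi]A\to[\xi]B)$,
\item $[\xi]([\xi]A\to A)\to[\xi]A$,
\item $[\xi]A\to[\zeta]A$ for $\xi<\zeta$,
\item $\langle\xi\rangle A\to[\zeta]\langle\xi\rangle A$ for $\xi<\zeta$.
\end{enumerate}
The logic $\gl$ has only the modality $\Box$ and axioms 1--3.

\begin{definition}
For $n<\omega$, let $\M_nA$ abbreviate $\Diamond(\Diamond^n\top\wedge\Box A)$. The logics $\glm$ and $\glpm_{\Lambda+1}$ extend $\gl$ and $\glp_{\Lambda+1}$, respectively, by the following schemata for all $n$:
\begin{align*}
&\M_nA\wedge\M_nB\to\M_n(A\wedge B),\tag{M1}\\
&\M_nA\to\Box(\Diamond^{n+1}\top\to\M_nA).\tag{M2}
\end{align*}
\end{definition}

Formula (\ref{first}) is the case $n=1$ of (M1).

By a {\em frame} we mean a finite strict partial order $\langle W,R\rangle$ with a {\em root} $r$, so that $rRx$ for all $x\neq r$. We write $R(x)=\{y:xRy\}$ and say that $x$ {\em sees} these points. The {\em height} $\hgt(x)$ is $0$ if $R(x)$ is empty, and otherwise $1+\max_{y\in R(x)}\hgt(y)$. The logic $\gl$ is sound and complete for the class of all frames \cite{Segerberg}.

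\section{The $\omega$-logic interpretation}\label{interp}

We follow \cite{Simpson} for second-order arithmetic. A {\em theory} is a true, primitive recursively axiomatized extension $T$ of $\aca$ in the same language.

When reasoning in $T$, a {\em model} is a countable coded $\omega$-model $\mathfrak M$, given together with a full satisfaction class, that satisfies all axioms of $T$. Being a model is an arithmetical property of a set. We define
\[\Box\phi\quad:\equiv\quad\text{every model satisfies $\phi$.}\]
By the $\omega$-completeness theorem, this $\Pi^1_1$ sentence expresses that $\phi$ is provable from $T$ in $\omega$-logic; see \cite{Faces} for a discussion of formalizations.

Arithmetical formulas are absolute for models. Hence $\Sigma^1_1$ sentences pass upwards from a model to the universe, and $\Pi^1_1$ sentences pass downwards. The same holds between two models, one of which contains all the sets of the other.

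For the lower modalities we use provability with an oracle, in the spirit of \cite{Ignatiev,BP}. We write $X'$ for the Turing jump of $X$, and $\sqsubseteq$ for the initial segment relation.

\begin{definition}[oracle chain]
An {\em oracle chain} for $T$ is a sequence of sets $\langle O_\xi\rangle_{\xi<\Lambda}$ with $O_0=\varnothing$ such that
\begin{enumerate}
\item each $O_\xi$ is given by an arithmetical formula which, provably in $T$, has exactly one solution, and
\item for $\xi<\zeta$ there is a program which, provably in $T$, computes $O_\xi'$ from $O_\zeta$.
\end{enumerate}
For $\xi<\Lambda$, the sentence $[\xi]\phi$ says that there is a finite string $s\sqsubseteq O_\xi$ such that $T$ proves $\bar s\sqsubseteq O_\xi\to\phi$.
\end{definition}

Thus $[0]$ is ordinary provability. For $T=\aca$ and $O_n=\varnothing^{(n)}$ we obtain the usual hierarchy of $n$-provability. Longer chains appear in Section \ref{jumps}.

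An {\em interpretation} assigns a sentence $p^*$ to each variable. It extends to all modal formulas by the readings above.

Call a formula $\Sigma(\xi)$ if it is equivalent in $T$ to a $\Sigma^0_1$ statement about $O_\xi$, possibly with number parameters. Such a statement is witnessed by a finite initial segment of $O_\xi$. Formalized $\Sigma^0_1$-completeness therefore gives
\begin{equation}\label{sigmacomp}
T\vdash\theta(n)\to[\xi]\theta(\dot n)\qquad\text{for $\theta\in\Sigma(\xi)$.}
\end{equation}
If $\xi<\zeta$, Boolean combinations of $\Sigma(\xi)$ formulas are $\Sigma(\zeta)$.

\begin{lemm}\label{glpsound}
If $\glp_{\Lambda+1}\vdash A$, then $T\vdash A^*$ for every interpretation. Further, $[\xi]\phi\to\phi$ is true for all $\xi\leq\Lambda$.
\end{lemm}

\proof
For $\xi<\Lambda$, necessitation and axiom 2 are clear. Since $[\xi]\phi$ is $\Sigma(\xi)$, (\ref{sigmacomp}) gives $[\xi]\phi\to[\xi][\xi]\phi$, and L\"ob's argument gives axiom 3. For $\xi<\zeta<\Lambda$, axioms 4 and 5 follow by applying (\ref{sigmacomp}) at level $\zeta$ to $s\sqsubseteq O_\xi$ and to $\langle\xi\rangle\phi$.

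Provably in $T$, every model contains $O_\xi$ and evaluates arithmetical statements about it correctly. This gives axiom 5 for $\zeta=\Lambda$. With an induction on proofs it gives axiom 4, and hence necessitation for $\Box$. Axiom 2 for $\Box$ is clear, and $\Box\phi\to\Box\Box\phi$ holds because $\Box\phi$ is $\Pi^1_1$. So L\"ob's argument applies again.

Finally, if $\phi$ is false, then the true theory $T+\neg\phi$ has a countable $\omega$-model. So $\Box\phi$ is false, and with it each $[\xi]\phi$.
\endproof

\section{Motivation for the new axioms}\label{motivation}

The formula (\ref{first}) fails on a frame whose root sees two points of height one, each of which sees a leaf of its own. To represent this frame we would need two kinds of models of $\Diamond\top$, satisfying $\Pi^1_1$ sentences that no model of $\Diamond\top$ satisfies together.

Over $\aca$ this is impossible. There $\Diamond^n\top$ just asserts the existence of a certain iterated jump of $\varnothing$. It has a least model, consisting of the sets arithmetical in that jump, and the least model inherits the $\Pi^1_1$ sentences of all the others. The formula $\M_nA$ says that this least model exists and satisfies $\Box A$. Both new axioms follow from this reading.

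For completeness we must show that least models are the only constraint. We represent a point $x$ by a set whose iterated jump is the set representing a point that sees $x$. Two difficulties arise. A model must recognize these sets without having access to their jumps, so we make them paths through suitable trees. Also, {\em every} model must correspond to some point, including one that contains the sets of two different points of the same height. We arrange that two such sets together compute the next jump, so that this model in fact has greater height.

\section{Iterated jumps and least models}\label{jumps}

Fix a computable ordinal $\beta\geq1$ and a primitive recursive ordering of type $\beta+1$. Let $\wo$ state that it is a well-order with first elements $0,1$ and last element $\beta$. For $0<\gamma\leq\beta$, let $\gamma[n]$ be the largest ordinal below $\gamma$ among $0$ and the ordinals with code at most $n$. Then $\gamma[n]$ is non-decreasing in $n$, and is eventually at least any given $\delta<\gamma$.

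\begin{definition}
Let $J_0(X)=X'$. For $\gamma>0$, let $J_\gamma(X)=\bigoplus_nX_n$, where
\[X_0=X,\qquad X_{n+1}=J_{\gamma[n]}(X_n).\]
\end{definition}

Thus $J_\gamma$ is the $\omega^\gamma$-th jump. The relation $Y=J_\gamma(X)$ is arithmetical in $\gamma,X,Y$. To see this, let a triple $(\delta,U,V)$ with $\delta>0$ have children $(\delta[n],V_n,V_{n+1})$, where $V_n$ is the $n$-th column of $V$. The relation says that $(\gamma,X,Y)$ and all its descendants $(\delta,U,V)$ satisfy $V=U'$ if $\delta=0$, and $V_0=U$ otherwise.

We shall carry out several inductions on $\gamma$ in $\aca+\wo$, all of the same form. Programs are defined by the recursion theorem. One then shows that the sets they compute from certain given sets have an arithmetical property, using the induction hypothesis only for sets computable from the given ones. If we fix $Z$ computing the given sets and restrict the claim to $Z$-computable sets, the induction formula is arithmetical. A reduction is {\em uniform} if its program can be computed from the ordinals and programs in the hypotheses.

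\begin{lemm}[$\aca+\wo$]\label{basic}
The following hold with uniform reductions.
\begin{enumerate}
\item If $J_\gamma(X)$ exists, then it is unique and computes $X$.
\item If $X\leT Y$ and $J_\gamma(Y)$ exists, then $J_\gamma(X)$ exists and $J_\gamma(X)\leT J_\gamma(Y)$.
\item If $\delta\leq\gamma$ and $J_\gamma(X)$ exists, then $J_\delta(X)$ exists and $J_\delta(X)\leT J_\gamma(X)$.
\end{enumerate}
\end{lemm}

\proof
Items 1 and 2 are standard for $\gamma=0$, and follow column by column for $\gamma>0$. For item 3 with $\delta<\gamma$, choose $n$ with $\delta\leq\gamma[n]$. The induction hypothesis gives $J_\delta(X_n)\leT X_{n+1}$, and we apply item 2 to $X\leT X_n$.
\endproof

\begin{definition}
$\ca_\beta$ is the finitely axiomatized theory
\[\aca+\wo+\forall\gamma<\beta\ \forall X\ (J_\gamma(X)\text{ exists}).\]
\end{definition}

In particular, $\ca_1$ is $\aca$ and $\ca_2$ is $\aca^+$.

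The theory $\ca_\beta$ has a natural oracle chain of length $\omega^\beta$, consisting of the sets $\varnothing^{(\xi)}$. For $\xi=\omega^{\gamma_1}+\dots+\omega^{\gamma_k}$ in Cantor normal form, put $O_\xi=J_{\gamma_k}\cdots J_{\gamma_1}(\varnothing)$. By Lemma \ref{basic}, $J_\gamma(X)$ uniformly computes $X'$, as well as the result of applying to $X$ finitely many operators $J_\delta$ with $\delta<\gamma$. This gives the required reductions.

For the rest of this section, $T=\ca_\beta$. Put
\[K(X)=J_1(J_\beta(X)),\]
and let $I(X)$ be the class of sets computable from some column $X_n$ of $J_\beta(X)$.

\begin{lemm}[$\ca_\beta$]\label{least}
\
\begin{enumerate}
\item If $\mathfrak M$ is a model containing $X$, then $K(X)$ exists and $I(X)\subseteq\mathfrak M$.
\item If $K(X)$ exists, then there is a model whose sets are exactly those of $I(X)$.
\end{enumerate}
\end{lemm}

\proof
For item 1, arithmetical induction on $n$ shows that $\mathfrak M$ contains the finite sequence $X_0,\dots,X_n$. Hence $J_\beta(X)$ is defined over $\mathfrak M$ by a formula with parameter $X$, and $I(X)\subseteq\mathfrak M$. From this formula we can compute formulas defining the finite jumps of $J_\beta(X)$. So the satisfaction class of $\mathfrak M$ computes $K(X)$.

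For item 2, let $Y\leT X_n$ and $\gamma<\beta$. If $k\geq n$ and $\beta[k]\geq\gamma$, then $J_\gamma(Y)\leT X_{k+1}$. Thus $I(X)$ is a Turing ideal closed under these operators. It inherits set induction and $\wo$ from the universe. Listing the sets that are computably enumerable in some $X_n$ gives an enumeration $E\leT J_\beta(X)$ of $I(X)$. Second-order formulas about $I(X)$ translate effectively into arithmetical formulas about $E$. So $J_1(E)\leT K(X)$ computes a full satisfaction class.
\endproof

Let $H_n$ be the $\Sigma^1_1$ sentence stating that $K^n(\varnothing)$ exists. By Lemma \ref{least},
\begin{equation}\label{heights}
\ca_\beta\vdash\Diamond H_n\leftrightarrow H_{n+1},\qquad\text{and hence}\qquad\ca_\beta\vdash\Diamond^n\top\leftrightarrow H_n.
\end{equation}

\begin{prop}\label{msound}
$\ca_\beta$ proves every interpretation of {\rm(M1)} and {\rm(M2)}.
\end{prop}

\proof
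Reason in $\ca_\beta$ and assume $\M_n\phi$. Then $H_{n+1}$ holds, so there is a model $\mathfrak N$ with sets $I(K^n(\varnothing))$. It satisfies $H_n$ and is included in every model of $H_n$. One of those satisfies the $\Pi^1_1$ sentence $\Box\phi$, so $\mathfrak N\models\Box\phi$. If $\M_n\psi$ also holds, then likewise $\mathfrak N\models\Box\psi$, and $\mathfrak N$ witnesses $\M_n(\phi\wedge\psi)$.

For (M2), let $\mathfrak M\models H_{n+1}$. Applying Lemma \ref{least}.2 inside $\mathfrak M$, we find an element of $\mathfrak M$ which, by absoluteness, is a model with the same sets as $\mathfrak N$. It satisfies $H_n\wedge\Box\phi$, so $\mathfrak M\models\M_n\phi$.
\endproof

\section{Inverting iterated jumps}\label{inversion}

In this section strings are finite sequences of natural numbers, and $[S]$ is the class of infinite paths through a tree $S$. Let $W^X_e$ be the $e$-th set computably enumerable in $X$. Let $S^X_e$ be the tree of strings that have no initial segment in $W^X_e$.

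\begin{definition}[invertible operator]\label{definv}
An operator $J$ is {\em invertible} if from each $e$ one can compute an index $e^*$, and programs for the computations below, such that the following hold for all $X$. In items 1--3 we assume that $Y=J(X)$ exists.
\begin{enumerate}
\item $Y$ computes a map $\iota:S^Y_e\to S^X_{e^*}$ that preserves lengths, first entries and $\sqsubseteq$. We also write $\iota$ for the induced map on paths.
\item If $g\in[S^Y_e]$, then $J(X\oplus\iota(g))$ exists and is computable from $Y\oplus g$.
\item If $f\in[S^X_{e^*}]$, then $Y\oplus f$ computes some $g\in[S^Y_e]$ with $g(0)=f(0)$.
\item If $f,\tilde f\in[S^X_{e^*}]$ and $f(0)\neq\tilde f(0)$, then $J(X)$ exists and is computable from $X\oplus f\oplus\tilde f$.
\end{enumerate}
\end{definition}

Items 1--3 are of the kind supplied by Harrington's method. To obtain item 4 as well, we force the jump in Friedberg's manner, but using blocks that are shared by all paths.

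\begin{lemm}[$\aca$]\label{onestep}
The Turing jump is invertible.
\end{lemm}

\proof
Fix $X$ and let $S=S^{X'}_e$. List the non-empty strings effectively and without repetition as $\sigma_0,\sigma_1,\dots$, each after its non-empty proper initial segments. For a function $g$, let
\[a_t(g)=\begin{cases}1+\big\langle g\rst(|\sigma_t|+1),\,X'\rst t\big\rangle&\text{if }\sigma_t\sqsubseteq g,\\0&\text{otherwise.}\end{cases}\]
In the first case we say that $a_t(g)$ {\em announces} $g\rst(|\sigma_t|+1)$. We shall choose strings $w_t$, independent of $g$, and put
\[\Psi(g)=g(0)\cat w_0\cat a_0(g)\cat w_1\cat a_1(g)\cat\cdots.\]

Suppose $w_u$ is chosen for $u<t$. If $\sigma_t\sqsubseteq g$ and $u<t$, then $\sigma_u\sqsubseteq g$ holds just when $\sigma_u$ is a proper initial segment of $\sigma_t$. So the part of $\Psi(g)$ before $w_t$ is a string $v_t$ depending only on $\sigma_t$. Let $k=|\sigma_t|-1$. Ask $X'$ whether there is a string $w$ such that program $k$ halts on input $k$ with oracle $X\oplus(v_t\cat w)$. If so, let $w_t$ be the first one found; otherwise let $w_t$ be empty. Put $\psi(\sigma_t)=v_t\cat w_t$.

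The map $\psi$ is $X'$-computable and preserves $\sqsubseteq$. We have $|\psi(\sigma)|\geq|\sigma|$, and $\psi(\sigma)\sqsubseteq\Psi(g)$ whenever $\sigma\sqsubseteq g$. Moreover, $k\in(X\oplus\Psi(g))'$ holds just when the question for $g\rst(k+1)$ was answered positively. Hence, uniformly,
\begin{equation}\label{low}
(X\oplus\Psi(g))'\leT X'\oplus g.
\end{equation}

Next we describe the image of $[S]$. The positions of the entries $a_t$ are $X'$-computable and do not depend on $g$. For a non-empty string $\tau$, let $d(\tau)$ be the string announced by the last non-zero entry of $\tau$ in such a position, or $\langle\tau(0)\rangle$ if there is none. Let $Q$ be the set of $\tau$ such that $d(\tau)$ is a non-empty string in $S$ and $\tau\sqsubseteq\psi(d(\tau))$.

If $\tau\sqsubseteq\Psi(g)$, then $d(\tau)\sqsubseteq g$. Also $\tau\sqsubseteq\psi(d(\tau))$, since the entry of $\Psi(g)$ following $\psi(d(\tau))$ makes a new announcement. So for non-empty $\sigma\in S$, all non-empty initial segments of $\psi(\sigma)$ lie in $Q$.

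Conversely, suppose all non-empty initial segments of a function $x$ lie in $Q$, and let $d_k=d(x\rst k)$. If $k\leq l$, then $x\rst k\sqsubseteq\Psi(g)$ for every $g\sqsupseteq d_l$, whence $d_k\sqsubseteq d_l$. As $|\psi(d_k)|\geq k$, the union of the $d_k$ is a path $g\in[S]$. We have $x=\Psi(g)$, and $X'\oplus x$ computes $g$.

The set $Q$ is $\Pi^0_1$ in $X'$. We can therefore find, uniformly in $e$, an $X$-computable relation $\theta$ such that $\tau\in Q$ if and only if $\forall u\exists v\,\theta(\tau,u,v)$. For a string or function $x$, let $s_k$ be the least $s$ such that
\[\forall j\in[1,k]\ \forall u\leq k\ \exists v\leq s\ \theta(x\rst j,u,v).\]
When the required numbers exist, let $x^+$ be the sequence
\[x(0),\ \langle x(1),s_1\rangle,\ \langle x(2),s_2\rangle,\ \dots\]
of the same length as $x$. The strings $\tau^+$, including the empty one, form an $X$-computable tree. Let $e^*$ be an index for it. By the above, its paths are exactly the functions $\Psi(g)^+$ with $g\in[S]$.

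For non-empty $\sigma\in S$ put $\iota(\sigma)=(\psi(\sigma)\rst|\sigma|)^+$, and let $\iota$ fix the empty string. Items 1 and 3 are now clear. Item 2 follows from (\ref{low}), since $\iota(g)=\Psi(g)^+\leT X\oplus\Psi(g)$.

For item 4, let $f=\Psi(g)^+$ and $\tilde f=\Psi(\tilde g)^+$ with $g(0)\neq\tilde g(0)$. No $\sigma_t$ is an initial segment of both $g$ and $\tilde g$. So, after their first entries, $\Psi(g)$ and $\Psi(\tilde g)$ differ exactly where one has a non-zero $a_t$ and the other has $0$. This happens for infinitely many $t$, and each such entry displays $X'\rst t$. Hence $f\oplus\tilde f$ computes $X'$.
\endproof

In the transfinite step we pass on one entry of the path at each level. A similar device is used for iterated jump operators in \cite{MM}.

\begin{theorem}[$\aca+\wo$]\label{invert}
The operators $J_\gamma$ with $\gamma\leq\beta$ are invertible, uniformly in $\gamma$. So is $K$.
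\end{theorem}

\proof
We use induction on $\gamma$, starting from Lemma \ref{onestep}. Let $\gamma>0$, and write $Y=J_\gamma(X)=\bigoplus_nX_n$ when it exists.

Using a bijective pairing function, code non-empty strings by $c(\langle a\rangle)=a$ and $c(\sigma\cat a)=\langle c(\sigma),a\rangle$. Each number then codes exactly one string of each positive length. Call a string of length $n+1$ {\em alive} if none of its initial segments enters $W^Y_e$ within $n$ steps. We may assume that only the columns $X_0,\dots,X_n$ are consulted in these steps. So the notion is uniformly decidable from $X_n$, and makes sense as soon as $X_n$ exists.

By the recursion theorem there are indices $e_n$, computable from $\gamma,e,n$, with the following property. Write $U_n=S^{X_n}_{e_n}$. Let $V_n$ be the tree with oracle $X_n$ and index $e_{n+1}^*$, where the star is that of $J_{\gamma[n]}$. Then $U_n$ consists of the empty string and all strings $a\cat\tau$ such that
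\begin{itemize}
\item the string of length $n+1$ coded by $a$ is alive,
\item $\tau\in V_n$, and
\item if $\tau$ is non-empty, then $\tau(0)=\langle a,b\rangle$ for some $b$.
\end{itemize}
Put $e^*=e_0$. When $Y$ exists, let $\iota_n:U_{n+1}\to V_n$ be given by the induction hypothesis. We check the four items.

\medskip\noindent{\em Item 1.} For $\sigma\in S^Y_e$, let $\tau_{|\sigma|}(\sigma)$ be empty, and for $n<|\sigma|$ put
\[\tau_n(\sigma)=c(\sigma\rst(n+1))\cat\iota_n(\tau_{n+1}(\sigma)).\]
Downward induction on $n$ shows that $\tau_n(\sigma)$ lies in $U_n$, has length $|\sigma|-n$, and is extended when $\sigma$ is extended. The third condition on $U_n$ holds because $\iota_n$ preserves first entries. Set $\iota(\sigma)=\tau_0(\sigma)$.

\medskip\noindent{\em Item 2.} Let $g\in[S^Y_e]$ and $f_n=\bigcup_{k\geq n}\tau_n(g\rst k)$. These paths are uniformly computable from $Y\oplus g$, and $f_0=\iota(g)$. Removing the first entry of $f_n$ leaves $\iota_n(f_{n+1})$, from which that entry can be recovered. By the induction hypothesis and Lemma \ref{basic}.2,
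\[J_{\gamma[n]}(X_n\oplus f_n)\leT X_{n+1}\oplus f_{n+1}\]
uniformly. Induction on $n$ now shows that the $n$-th column of $J_\gamma(X\oplus f_0)$ exists and is uniformly computable from $X_n\oplus f_n$. So $Y\oplus g$ computes $J_\gamma(X\oplus f_0)$.

\medskip\noindent{\em Item 3.} Start with $f_0=f$. Given $f_n\in[U_n]$, removing its first entry leaves a path through $V_n$. From this path and $X_{n+1}$ we compute $f_{n+1}\in[U_{n+1}]$ with $f_{n+1}(0)=f_n(1)$. The numbers $f_n(0)$ therefore code an increasing sequence of strings, all alive. Their union $g$ is computable from $Y\oplus f$, and $g(0)=f(0)$. If some initial segment of $g$ were in $W^Y_e$, the sufficiently long ones would not be alive. Hence $g\in[S^Y_e]$.

\medskip\noindent{\em Item 4.} From $X\oplus f\oplus\tilde f$ we compute successively $X_n$ and paths $f_n,\tilde f_n\in[U_n]$ with different first entries, starting with $X,f,\tilde f$. At step $n$, the third condition on $U_n$ gives $f_n(1)\neq\tilde f_n(1)$. Removing the first entries thus leaves two paths through $V_n$ that start differently. Item 4 for $J_{\gamma[n]}$ yields $X_{n+1}$, and item 3 then yields $f_{n+1}$ and $\tilde f_{n+1}$. All steps are uniform, so we have computed $\bigoplus_nX_n$.

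\medskip
Finally, consider $K=J_1\circ J_\beta$. Given $e$, apply first the star of $J_1$, over the oracle $J_\beta(X)$, and then the star of $J_\beta$, over $X$. Items 1 and 3 follow by composition. For item 2, let $f_1$ be the image of $g$ under the first map and $f$ the image of $f_1$ under the second. Then $J_\beta(X\oplus f)\leT J_\beta(X)\oplus f_1$, so
\[K(X\oplus f)\leT J_1(J_\beta(X)\oplus f_1)\leT K(X)\oplus g.\]
For item 4, use items 4 and 3 for $J_\beta$, followed by item 4 for $J_1$.
\endproof

We shall use the theorem only through the following consequence.

\begin{cor}\label{split}
Let $T=\ca_\beta$, and let $\zeta_1,\dots,\zeta_k$ be $\Sigma^1_1$ sentences, each of which implies $H_{h+1}$ in $T$. There are $\Sigma^1_1$ sentences $\tau_1,\dots,\tau_k$ for which $T$ proves
\begin{enumerate}
\item $\tau_i\to H_h$,
\item $\tau_i\wedge H_{h+1}\to\zeta_i$,
\item $\tau_i\wedge\tau_j\to H_{h+1}$ for $i\neq j$,
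\item $\zeta_i\to\Diamond(\tau_i\wedge\neg H_{h+1})$.
\end{enumerate}
\end{cor}

\proof
By the normal form theorem \cite[Section V.1]{Simpson}, $\zeta_i$ is equivalent in $\aca$ to the existence of a path through a primitive recursive tree $P_i$. Choose $e$ so that, for every oracle $Y$, the non-empty strings of $S^Y_e$ are the $i\cat\sigma$ with $\sigma\in P_i$. Take $e^*$ for the operator $K$. Let $\tau_i$ say that $X=K^h(\varnothing)$ exists and that some $f\in[S^X_{e^*}]$ has $f(0)=i$.

The first claim is trivial. The second and third follow from items 3 and 4 of Definition \ref{definv}.

For the last, assume $\zeta_i$. Then $K(X)$ exists, and items 1 and 2 give a witness $f$ to $\tau_i$ such that $K(X\oplus f)$ exists. By Lemma \ref{least}, some model contains $X\oplus f$, and so satisfies $\tau_i$. Thus $T\vdash\zeta_i\to\Diamond\tau_i$, and the second claim gives $T\vdash\tau_i\wedge H_{h+1}\to\Diamond\tau_i$. L\"ob's axiom, in the form $\Diamond\tau_i\to\Diamond(\tau_i\wedge\neg\Diamond\tau_i)$, finishes the proof.
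\endproof

\section{Frames with a spine}\label{spines}

Least models have a simple counterpart in Kripke semantics.

\begin{definition}[spine]
Let a frame have a root of height $N$. A {\em spine} is a sequence of points $\mu_0,\dots,\mu_N$ such that
\begin{enumerate}
\item $\hgt(\mu_n)=n$, and $\mu_{n+1}R\mu_n$ for $n<N$;
\item $R(\mu_n)\subseteq R(x)$ whenever $\hgt(x)\geq n$.
\end{enumerate}
\end{definition}

If a frame has a spine, so does the subframe $\{x\}\cup R(x)$: take the $\mu_n$ with $n<\hgt(x)$, followed by $x$. Adding a new root also preserves the existence of a spine.

\begin{theorem}\label{fmp}
$\glm$ is sound and complete for the class of frames with a spine.
\end{theorem}

\proof
On such a frame, $\M_nA$ holds at $x$ just when $\hgt(x)>n$ and $\mu_n\models\Box A$. Soundness follows.

Now let $A$ be consistent. Take the canonical model of $\glm$ in the variables of $A$, choose a point $w\models A$, and restrict attention to $\{w\}\cup R(w)$. The relation $R$ is transitive. Let $\hgt(x)$ be the least $n$ with $x\models\Box^{n+1}\bot$, or $\infty$ if there is none. A point of finite height sees only points of smaller height. By L\"ob's axiom, a point of height greater than $n$ sees one of height exactly $n$. A point is determined by its variables and its successors, so by induction there are finitely many points of each finite height. Consequently, any finite set of points of finite height is defined by a formula.

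For finite $n<\hgt(w)$, let $D_n$ be the intersection of the sets $R(y)$ over all $y$ of height $n$. Every point of height at least $n$ sees all of $D_n$. If $\chi_y$ defines $R(y)$, then $w\models\M_n\chi_y$. So (M1) gives $w\models\M_n\chi$, where $\chi=\bigwedge_y\chi_y$ defines $D_n$. By (M2), every point of height greater than $n$ satisfies $\M_n\chi$. A witness has height at least $n$ and sees only points of $D_n$. We conclude that
\begin{equation}\label{seesleast}
\text{if $\hgt(x)>n$, then $x$ sees a point $y$ of height $n$ with $R(y)=D_n$.}
\end{equation}

If $\hgt(w)$ is finite, the model is finite, and repeated use of (\ref{seesleast}) starting from $w$ produces a spine.

Suppose that $\hgt(w)=\infty$. By (\ref{seesleast}) we can choose, for every $n$, a point $\mu_n\in D_{n+1}$ of height $n$ with $R(\mu_n)=D_n$. Then $\mu_{n+1}R\mu_n$. The set of subformulas $\Box B$ of $A$ that hold at $\mu_n$ decreases with $n$, so it is eventually constant. Hence, for large $n$,
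\begin{equation}\label{reflexive}
\mu_n\models\Box B\to B\quad\text{for every subformula $\Box B$ of $A$.}
\end{equation}

Build a tree of copies of points of infinite height, with root $w$, as follows. For each node $u$ and each subformula $\Box B$ false at $u$, use L\"ob's axiom to choose a successor satisfying $\neg B\wedge\Box B$. If it has infinite height, add a copy as a child of $u$. The tree is finite, since a child satisfies strictly more subformulas $\Box B$ than its parent. Let $\rho(u)$ be the height of $u$ within this tree. Choose $N\geq1$ satisfying (\ref{reflexive}) and exceeding all finite heights of chosen successors.

The new model consists of the old points of height below $N$, the nodes of the tree, and copies $\nu_j$ of $\mu_N$ for $N\leq j<N+\rho(w)$. Variables are evaluated as at the originals. The relation is as follows:
\begin{itemize}
\item old points keep their successors;
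\item $\nu_j$ sees $D_N$ and the $\nu_i$ with $i<j$;
\item a node $u$ sees its descendants, its old successors of height below $N$, and the $\nu_j$ with $j<N+\rho(u)$.
\end{itemize}
Since every node sees $D_N$, this is a frame with root $w$. In it, $\nu_j$ has height $j$ and $u$ has height $N+\rho(u)$. The points $\mu_0,\dots,\mu_{N-1}$, followed by the $\nu_j$ and then $w$, form a spine.

By induction on subformulas of $A$, each point satisfies the same subformulas as its original. For $\nu_j$ this uses (\ref{reflexive}). For a node $u$, all its new successors are copies of old successors, and the chosen witnesses have been kept. Thus $A$ holds at $w$.
\endproof

\begin{prop}\label{nfa}
$\glm$ properly extends $\gl$ and is not finitely axiomatizable.
\end{prop}

\proof
Fix $n$. Take a chain $C$ of $n$ points, and two points $a,b$ that see exactly $C$. Add $a',b'$ with $R(a')=C\cup\{a\}$ and $R(b')=C\cup\{b\}$, and then a root. For $k\leq n$, the formula $\M_kA$ holds at $x$ just when $\hgt(x)>k$ and $A$ holds at all points of height below $k$. So the axioms with index at most $n$ are valid. But (M1) with index $n+1$ fails at the root when $A,B$ are variables true exactly on $R(a')$ and $R(b')$. Any finite set of theorems of $\glm$ follows from the axioms with index at most some $n$, so it cannot axiomatize $\glm$.
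\endproof

\section{Realizing frames}\label{realizing}

We now obtain the conclusion of Solovay's construction for the modality $\Box$. The method is different for our two families of theories.

\begin{definition}
A theory $T$ {\em realizes} a frame with root $r$ if there are sentences $\lambda_x$, one for each point, for which $T$ proves:
\begin{description}
\item[(R1)] exactly one $\lambda_x$ holds;
\item[(R2)] $\lambda_x\to\Diamond\lambda_y$, whenever $xRy$;
\item[(R3)] $\lambda_x\to\Box\bigvee_{y\in R(x)}\lambda_y$, whenever $x\neq r$.
\end{description}
\end{definition}

In this situation $\lambda_r$ is true. Indeed, for $x\neq r$, induction using (R3) gives $T\vdash\lambda_x\to\Box^{\hgt(x)+1}\bot$, and the consequent is false by Lemma \ref{glpsound}.

\begin{theorem}\label{realweak}
$\ca_\beta$ realizes every frame with a spine.
\end{theorem}

\proof
Let $\mu_0,\dots,\mu_N$ be a spine, so that $\mu_N$ is the root. A {\em route} is a finite sequence $\pi=(x_0,\dots,x_k)$ with $x_0=\mu_N$ and $x_iRx_{i+1}$. Write $\ell(\pi)$ for its last point and $\hgt(\pi)$ for the height of that point. If $k>0$, let $\pi^-$ be $\pi$ without its last point. Put $s_h=(\mu_N,\mu_{N-1},\dots,\mu_h)$. The only route of height $N$ is $s_N$.

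By downward recursion on height, we define $\Sigma^1_1$ sentences $\sigma_\pi$ that provably imply $H_{\hgt(\pi)}$. Let $\sigma_{s_N}=H_N$. For $h<N$, apply Corollary \ref{split} to the sentences $\zeta_\pi=\sigma_{\pi^-}$, indexed by the routes $\pi$ of height $h$. This yields sentences $\tau_\pi$. Put $\sigma_{s_h}=H_h$, and $\sigma_\pi=\tau_\pi$ for the other routes of height $h$. In both cases we can prove
\begin{equation}\label{climb}
\sigma_\pi\wedge H_{\hgt(\pi)+1}\to\sigma_{\pi^-}.
\end{equation}

Let $\lambda_{s_N}=H_N$. For $h<N$, with $\pi$ ranging over the routes of height $h$ other than $s_h$, put
\[\lambda_\pi=\tau_\pi\wedge\neg H_{h+1},\qquad\lambda_{s_h}=H_h\wedge\neg H_{h+1}\wedge\bigwedge_\pi\neg\tau_\pi.\]
By items 1 and 3 of Corollary \ref{split}, provably exactly one of all these sentences holds. Let $\lambda_x$ be the disjunction of the $\lambda_\pi$ with $\ell(\pi)=x$. Then (R1) holds.

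For (R2), let $\pi$ be any route of height $h<N$. The sentence $\tau_\pi\wedge\neg H_{h+1}$ implies $\lambda_\pi$; for $\pi=s_h$ this uses items 1 and 3 again. Since $\lambda_{\pi^-}$ implies $\sigma_{\pi^-}$, item 4 gives $\lambda_{\pi^-}\to\Diamond\lambda_\pi$. Every route ending in $x$ can be extended by any $y\in R(x)$, so (R2) follows.

For (R3), reason in $\ca_\beta$. Assume $\lambda_\pi$, where $\hgt(\pi)=h<N$, and assume $\Diamond\lambda_\rho$. It suffices to show that $\ell(\pi)R\,\ell(\rho)$.

We have $\Diamond\sigma_\rho$, and hence $\sigma_\rho$, since this sentence is $\Sigma^1_1$. By (\ref{heights}) we also have $H_{\hgt(\rho)+1}$, so $\hgt(\rho)<h$. Let $\kappa$ be the longest initial segment of $\rho$ of height at least $h$; thus $\ell(\kappa)R\,\ell(\rho)$. As $H_h$ holds, repeated use of (\ref{climb}) gives $\sigma_\kappa$. As $H_{h+1}$ fails, $\hgt(\kappa)=h$.

If $\kappa\neq s_h$, then $\lambda_\kappa$ holds, so $\kappa=\pi$ and we are done. If $\kappa=s_h$, then $\ell(\rho)\in R(\mu_h)\subseteq R(\ell(\pi))$ by the definition of a spine.
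\endproof

{\em Weak $\Sigma^1_1$-choice} is the schema $\forall n\exists!X\,\theta(n,X)\to\exists Y\forall n\,\theta(n,Y_n)$ for arithmetical $\theta$. A theory with this schema need not prove that well-orders are comparable. However, its {\em models} can make the comparisons for it. We write $\alpha\hookrightarrow\alpha'$ if there is an order-preserving embedding of $\alpha$ into $\alpha'$.

\begin{lemm}\label{compare}
Suppose $T$ proves weak $\Sigma^1_1$-choice. Then $T$ proves the following. Let $\alpha,\alpha'$ be computable linear orders such that $\alpha$ is well-ordered and $\alpha'+1\not\hookrightarrow\alpha$. Then every model contains an embedding of $\alpha$ into $\alpha'$ or an infinite descending sequence in $\alpha'$.
\end{lemm}

\proof
Consider the following recursion along $\alpha$. The value $f(a)$ is the least element of $\alpha'$ outside $\{f(b):b<a\}$, or a new symbol $\ast$ if there is no such least element. Solutions on initial segments are unique.

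Let $\mathfrak M$ be a model. Suppose that, for each $b$ in an initial segment belonging to $\mathfrak M$, the model contains the solution on $\{c:c\leq b\}$. By weak choice in $\mathfrak M$, it contains the union of these solutions. By arithmetical comprehension in $\mathfrak M$, the union extends to the next point if there is one. Transfinite induction on $\alpha$, for a formula arithmetical in $\mathfrak M$, now shows that $\mathfrak M$ contains the full solution $f$.

If $f$ omits $\ast$, it is an embedding. Otherwise, let $a$ be least with $f(a)=\ast$. Then $f$ maps the predecessors of $a$ isomorphically onto an initial segment of $\alpha'$. Its complement is non-empty, since $\alpha'+1\not\hookrightarrow\alpha$, and has no least element. So $\mathfrak M$ contains a descending sequence.
\endproof

\begin{theorem}\label{realstrong}
A theory that proves weak $\Sigma^1_1$-choice realizes every frame.
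\end{theorem}

\proof
We adapt the comparison argument of \cite{Solovay,Boolos}. Assume that the points are natural numbers. By the diagonal lemma, the sentences $\lambda_y$ may refer to their own codes. From these codes we obtain computable linear orders $\alpha_y$ such that, provably, $\alpha_y$ is well-ordered just when $\Box\neg\lambda_y$ holds \cite[Section V.1]{Simpson}.

Let $\alpha_{yz}$ be $\alpha_y$ if $y<z$, and $\alpha_y+1$ if $y>z$. Say that $x$ {\em moves to} $y\in R(x)$ if $\alpha_y$ is well-ordered and, for every other $z\in R(x)$, either $\alpha_z$ is ill-founded or $\alpha_{yz}\hookrightarrow\alpha_z$. A point has at most one move, because no well-order $\alpha$ satisfies $\alpha+1\hookrightarrow\alpha$. Starting from the root and following moves, we reach a point $u$ with no move.

For each point $x$ fix a point $x^\circ\in\{x\}\cup R(x)$ of height zero. Let $\lambda_x$ be
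\[(\Diamond\top\wedge u=x)\vee(\Box\bot\wedge u^\circ=x).\]
Then (R1) holds. Under $\Box\bot$, both (R2) and (R3) are trivial. So we reason in $T+\Diamond\top$.

Suppose that $P=\{y\in R(x):\alpha_y\text{ is well-ordered}\}$ is non-empty. We claim that $x$ has a move, and that every model agrees on it. The relation $\alpha_z+1\hookrightarrow\alpha_y$ is a strict partial order on $P$. Let $y$ be the numerically least among its minimal elements. For every other $z\in R(x)$ we have $\alpha_z+1\not\hookrightarrow\alpha_{yz}$. This is clear if $z\notin P$ or $z>y$. In the remaining case $z$ is not minimal, and an embedding would give $\alpha_z\hookrightarrow\alpha_y$, so that $y$ would not be minimal either.

By Lemma \ref{compare}, every model contains the witnesses needed for a move from $x$ to $y$. Every model also regards $\alpha_y$ as well-ordered. Since a model exists, the witnesses exist in the universe too. This proves the claim.

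As $u$ has no move, the claim gives $\Diamond\lambda_y$ for all $y\in R(u)$, which is (R2). It also shows that every model follows the true moves as far as $u$, and so satisfies $\lambda_y$ for some $y\in\{u\}\cup R(u)$. If $u$ is not the root, then $\alpha_u$ is well-ordered, so $\Box\neg\lambda_u$. This gives (R3).
\endproof

\section{Soundness and completeness}\label{seccomp}

It remains to bring in the lower modalities. For these we follow the usual polymodal argument, as in \cite{Beklemishev}, with the realizations of Section \ref{realizing} as its last stage.

Let $(\mathsf L,\mathsf L^+,\mathcal C)$ be either $\gl$, $\glp_{\Lambda+1}$ and the class of all frames, or $\glm$, $\glpm_{\Lambda+1}$ and the class of frames with a spine.

Fix a formula $A$. Choose $0=\eta_0<\dots<\eta_m=\Lambda$ including all its modalities, and write $\Box_i$ for $[\eta_i]$. Let $\Gamma$ consist of the subformulas of $A$, together with $\Box_jB$ for all $j\leq m$ whenever some $\Box_iB$ is a subformula.

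\begin{definition}
A {\em $\Gamma$-structure} is a finite Kripke model with relations $R_0,\dots,R_m$ such that
\begin{enumerate}
\item each $R_i$ is a strict partial order;
\item if $i<j$ and $xR_jy$, then $R_i(x)=R_i(y)$;
\item if $i<j$ and $\Box_iB\in\Gamma$, then $\Box_iB\to\Box_jB$ holds at every point;
\item for every $x$, the set $F_x=\{x\}\cup R_m(x)$ with the relation $R_m$ is a frame in $\mathcal C$.
\end{enumerate}
\end{definition}

\begin{lemm}\label{structure}
If $\mathsf L^+\nvdash A$, then $A$ fails at a point of some $\Gamma$-structure.
\end{lemm}

\proof
For $s\subseteq\Gamma$, let $\hat s$ be the conjunction of the members of $s$ and the negations of the other members of $\Gamma$. Call $s$ a {\em type} if $\hat s$ is $\mathsf L^+$-consistent. Write $s\sim_it$ if the types $s,t$ contain the same formulas $\Box_kB$ for all $k<i$. By axioms 4 and 5, and the theorem $\Box_kB\to\Box_k\Box_kB$,
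\begin{equation}\label{agree}
\mathsf L^+\vdash\hat s\to\Box_i\bigvee_{t\sim_is}\hat t.
\end{equation}

For $i<m$, write $s\prec_it$ if the following hold: $s\sim_it$; whenever $\Box_iB\in s$, both $B$ and $\Box_iB$ are in $t$; and some $\Box_iB$ is in $t\setminus s$. This is a strict partial order. If $\Box_iB\in\Gamma\setminus s$, L\"ob's axiom shows that $\hat s$ implies $\Diamond_i(\neg B\wedge\Box_iB)$. With (\ref{agree}) and transitivity, this gives a type $t$ such that $s\prec_it$ and $B\notin t$.

For the last modality, regard the formulas $\Box_kB$ with $k<m$ as variables. For each type $s$, the formula $\hat s\wedge\Box\bigvee_{t\sim_ms}\hat t$ is then $\mathsf L$-consistent, by (\ref{agree}). By Theorem \ref{fmp}, or the completeness of $\gl$, it holds at the root of a model on a frame in $\mathcal C$. Label each point of that model by the type $t\sim_ms$ that it satisfies.

Take the disjoint union of these models, with $R_m$ the union of their relations. For $i<m$, let $xR_iy$ hold if the labels are related by $\prec_i$. By induction on $B\in\Gamma$, a point satisfies $B$ just when $B$ belongs to its label. Conditions 1, 3 and 4 follow. Condition 2 holds because $R_i(x)$ depends only on the formulas $\Box_kB$ with $k\leq i$ in the label of $x$. Finally, some type omits $A$.
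\endproof

\begin{lemm}\label{embed}
Let $T$ be a theory, with an oracle chain of length $\Lambda$, that realizes every frame in $\mathcal C$. If $A$ fails at a point of a $\Gamma$-structure, then $T\nvdash A^*$ for some interpretation.
\end{lemm}

\proof
Let $W$ be the set of points. For $z\in W$, choose sentences $\lambda^z_x$ realizing $F_z$. Add a point $0$ with $R_0(0)=W$ and no other arrows, and put $F_0=\{0\}$ and $\lambda^0_0=\top$.

We define sentences $L_x$ by simultaneous diagonalization. For $i<m$ and a point $u$, let $h_{i,u}(0)=u$. Let $h_{i,u}(t+1)=y$ if $h_{i,u}(t)R_iy$ and $t$ codes $y$, a witness to $\Box_i\neg L_y$, and an arbitrary padding number. Otherwise let $h_{i,u}(t+1)=h_{i,u}(t)$. This function is computable from $O_{\eta_i}$ and provably has a limit. Put $z_0=0$ and $z_{i+1}=\lim h_{i,z_i}$, and let
\[L_x\ \leftrightarrow\ \bigvee_{z\,:\,x\in F_z}(z_m=z\wedge\lambda^z_x).\]
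Then $T$ proves that exactly one $L_x$ holds. For $i<m$ it also proves:
\begin{enumerate}
\item[(a)] if $z_{i+1}=z$ and $zR_iy$, then $\Diamond_iL_y$;
\item[(b)] if $z_{i+1}=z\neq0$, then $\Box_i\neg L_z$;
\item[(c)] if $z_{i+1}=z$, then $\Box_i\big(z_{i+1}\in\{z\}\cup R_i(z)\big)$;
\item[(d)] if $z_m=z$, then $\Box(z_m=z)$.
\end{enumerate}
For (a), the function would otherwise leave $z$. For (b), the point $z$ was entered by a move at some level $k\leq i$, so $\Box_k\neg L_z$ holds. For (c), apply (\ref{sigmacomp}) to the $\Sigma(\eta_i)$ sentence stating that $h_{i,z_i}$ takes the value $z$. Item (d) holds by absoluteness.

Let $p^*$ be the disjunction of the $L_x$ with $x\in W$ and $x\models p$. We show by induction on $B\in\Gamma$ that, for $x\in W$, the theory $T+L_x$ proves $B^*$ if $x\models B$, and proves $\neg B^*$ otherwise. Only the modal cases need attention, and we reason in $T+L_x$.

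Consider $\Box_iB$ with $i<m$, and let $z=z_{i+1}$. The point $x$ is reached from $z$ by zero or more steps along relations $R_j$ with $j>i$. Hence $z\neq0$ and $R_i(z)=R_i(x)$. If $x\not\models\Box_iB$, then (a) and the induction hypothesis give $\neg\Box_iB^*$.

If $x\models\Box_iB$, then $z\models\Box_iB$. By conditions 1 and 2, this formula is preserved along every $R_j$ with $j\geq i$. By condition 3, $B$ then holds at every point reached from $z$ by one or more such steps. By (b) and (c), we have $\Box_i\bigvee_yL_y$, where $y$ ranges over those points. So $\Box_iB^*$ holds.

Now consider $\Box B$, and let $z=z_m$. By (d), every model satisfies $L_y\leftrightarrow\lambda^z_y$ for $y\in F_z$. So (R2) gives $\Diamond L_y$ for all $y\in R_m(x)$. We also have $\Box\bigvee_{y\in R_m(x)}L_y$. For $x\neq z$ this is (R3), and for $x=z$ it follows from (R1), (b) and axiom 4. These two facts complete the induction.

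Finally, consider the true value $z$ of $z_m$. Since $\lambda^z_z$ is true, so is $L_z$. If $z\neq0$, this contradicts (b) and Lemma \ref{glpsound}. Hence $z_m=0$, and so $z_1=0$. By (a), $T+L_x$ is consistent for every $x\in W$. Choosing $x\not\models A$ gives $T\nvdash A^*$.
\endproof

We can now prove the main result.

\begin{theorem}\label{main}
Let $T$ be a theory with an oracle chain of length $\Lambda\geq1$, and read $[\Lambda]$ as provability from $T$ in $\omega$-logic. Let $A$ be a modal formula.
\begin{enumerate}
\item If $T=\ca_\beta$ for a computable $\beta\geq1$, then $T\vdash A^*$ for all interpretations if and only if $\glpm_{\Lambda+1}\vdash A$.
\item If $T$ proves weak $\Sigma^1_1$-choice, then $T\vdash A^*$ for all interpretations if and only if $\glp_{\Lambda+1}\vdash A$.
\end{enumerate}
Moreover, $\glpm_{\Lambda+1}$ is decidable when $\Lambda$ is computable.
\end{theorem}

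\proof
Soundness is Lemma \ref{glpsound} together with Proposition \ref{msound}. Completeness follows from Lemmas \ref{structure} and \ref{embed}, using Theorem \ref{realweak} in the first case and Theorem \ref{realstrong} in the second.

If $\Lambda$ is computable, some $\ca_\beta$ has an oracle chain of length $\Lambda$. Soundness and the same two lemmas then show that $A$ is unprovable just when it fails in a $\Gamma$-structure. So both the theorems and the non-theorems are computably enumerable.
\endproof

For $\omega$-provability alone we obtain counterparts of both of Solovay's theorems.

\begin{cor}
Let $T=\ca_\beta$, and let $A$ contain no modality but $\Box$. The following are equivalent:
\begin{enumerate}
\item $\glm\vdash A$;
\item $T\vdash A^*$ for all interpretations;
\item $A^*$ holds in every $\omega$-model of $T$, for all interpretations.
\end{enumerate}
Further, $A^*$ is true for all interpretations if and only if $A$ follows by modus ponens from theorems of $\glm$ and formulas $\Box B\to B$.
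\end{cor}

\proof
We only need to prove the two completeness claims. If $\glm\nvdash A$, then $A$ fails at a point $w$ of a frame with a spine. Add a new root $r$, realize the resulting frame, and put $p^*=\bigvee_{x\models p}\lambda_x$. By induction, for $x\neq r$, the theory $T+\lambda_x$ decides each interpreted subformula of $A$ as the point $x$ does. Since $\lambda_r$ is true, so is $\Diamond\lambda_w$. Thus some $\omega$-model of $T$ refutes $A^*$.

If $A$ is not derivable in the last system, Theorem \ref{fmp} gives a model on a frame with a spine whose root $r$ refutes $A$ and satisfies $\Box B\to B$ for all subformulas $\Box B$. Realize this frame. The same induction now covers $r$, because $r\models\Box B$ implies that $B$ holds at every point. As $\lambda_r$ is true, $A^*$ is false.
\endproof

Lastly, the new laws cannot be detected without variables. The models of \cite{FJmodels} therefore remain correct for the closed fragment.

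\begin{cor}
$\glpm_{\Lambda+1}$ and $\glp_{\Lambda+1}$ prove the same variable-free formulas.
\end{cor}

\proof
By \cite{FJmodels}, for large enough $\Theta$ the closed fragment of $\glp_{\Lambda+1}$ is sound and complete for a Kripke structure $\mathfrak I^\Theta_{\Lambda+1}$. Its points are certain functions from $\Lambda+1$ to $\Theta$. For the last modality, $g$ sees $f$ just when they agree below $\Lambda$ and $f(\Lambda)<g(\Lambda)$. So the structure splits into well-orders, in which each point sees its predecessors. On a well-order, $\M_nA$ holds at $x$ just when $x$ has rank greater than $n$ and $A$ holds at the first $n$ points. Hence (M1) and (M2) are valid.

Given a derivation of a variable-free formula in $\glpm_{\Lambda+1}$, replace all variables by $\bot$. Every line is then valid on $\mathfrak I^\Theta_{\Lambda+1}$, so the conclusion is a theorem of $\glp_{\Lambda+1}$.
\endproof

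\end{document}
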